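\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHM}{\mathrm{CH}\mathcal{M}}
\newcommand{\Mnil}{\mathcal{M}_{\otimes}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\RG}{R\Gamma}

\begin{document}

\title{Lefschetz operators and Kimura-finiteness of Chow motives}
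\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the Lefschetz operator of a polarized smooth projective complex variety. We prove that the equation $L\Lambda L=L$ can be solved modulo smash-nilpotent correspondences, for all such varieties, if and only if the Lefschetz standard conjecture and the Kimura--O'Sullivan conjecture both hold. The main step is to deduce from the standard conjecture a hard Lefschetz theorem for cycles modulo smash-nilpotence. As an application, the standard conjecture reduces the Kimura-finiteness of a regular surface, of any geometric genus, to the smash-nilpotence of one explicit $1$-cycle on its square.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Kimura and O'Sullivan conjectured that every Chow motive with $\Q$-coefficients is finite-dimensional, or \textit{Kimura-finite} (\cite{Kim}, \cite[Ch.~12]{And04}). For surfaces with $p_g=0$ and $\kappa<2$, this follows over $\C$ from the theorem of Bloch--Kas--Lieberman \cite{BKL}. Kawabe \cite{Kaw} proved it in every characteristic, by comparing the motive of a genus $1$ fibration with that of its Jacobian. The recent preprint \cite{OAI} treats all complex surfaces with $p_g=0$. For $p_g>0$ the conjecture is open in general, and the usual method is to embed the motive in that of an abelian variety (see e.g. \cite{FF}). This method cannot apply to all surfaces, so one wants to know what forces finite-dimensionality in general.

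Let $X$ be a smooth projective complex variety of dimension $n$, and $i:Y\hookrightarrow X$ a smooth hyperplane section. The \textit{Lefschetz operator} is the correspondence
\[ L=i_*\circ i^*\in \CH^{n+1}(X\times X). \]
We write $(B)$ for Grothendieck's standard conjecture of Lefschetz type, for singular cohomology and for \textit{all} smooth projective complex varieties (\cite[Thm.~2.9]{Kle}):
\begin{itemize}
\item[$(B)$] The inverse of $L^r:H^{n-r}(X,\Q)\to H^{n+r}(X,\Q)$ is induced by an algebraic correspondence, for all $X$ and $r$.
\end{itemize}
It is a consequence of the Hodge conjecture.

A cycle is \textit{smash-nilpotent} if one of its external powers is rationally trivial. Algebraically trivial cycles have this property (\cite{Voe}, \cite{Voi96}). Voevodsky conjectured that all numerically trivial cycles do, and his conjecture implies both $(B)$ and the Kimura--O'Sullivan conjecture (\cite[Ch.~11--12]{And04}). In this paper, we show that one relation involving $L$ is all that is needed.

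\subsection{Main theorems of this paper}
We prove two main theorems (Theorems \ref{M1} and \ref{M2}). Let $\Mnil$ be the category of complex Chow motives modulo smash-nilpotent morphisms, and $\LL$ the Lefschetz motive. A \textit{Lefschetz decomposition} of $(X,L)$ is an isomorphism
\[ h(X)\cong\bigoplus_{j=0}^{n}\ \bigoplus_{a=0}^{n-j}P_j\otimes\LL^{a}\qquad\text{in }\Mnil \]
under which $L$ maps the summand $(j,a)$ identically to the summand $(j,a+1)$ if $a<n-j$, and to zero if $a=n-j$. Any $\mathfrak{sl}_2$-triple of correspondences extending $L$ gives one. K\"unnemann \cite{Kun} constructed such triples for abelian varieties, and Oberdieck \cite{Obe} for Hilbert schemes of K3 surfaces.

\begin{thm}\label{M1} (= Theorem \ref{equiv}).
The following are equivalent.
\begin{enumerate}
\item[(i)] For every $(X,L)$ there is $\Lambda\in\CH^{n-1}(X\times X)$ such that $L\circ\Lambda\circ L-L$ is smash-nilpotent.
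\item[(ii)] Every $(X,L)$ has a Lefschetz decomposition.
\item[(iii)] $(B)$ holds, and every Chow motive over $\C$ is Kimura-finite.
\end{enumerate}
\end{thm}

In particular, the $\mathfrak{sl}_2$-form of the standard conjecture, if true modulo algebraic equivalence, implies the Kimura--O'Sullivan conjecture. We also obtain criteria for a single variety.

\begin{thm}\label{M3} (= Theorem \ref{single} and Corollary \ref{surf}).
Assume $(B)$.
\begin{enumerate}
\item[(i)] If $(X,L)$ has a Lefschetz decomposition, then $h(X)$ is Kimura-finite.
\item[(ii)] Let $S$ be a surface with $q(S)=0$, $C$ a smooth hyperplane section, and $o\in C$. Then $h(S)$ is Kimura-finite if and only if
\[ [\Delta_C]-[C\times o]-[o\times C]\in\CH_1(S\times S) \]
is smash-nilpotent.
\end{enumerate}
\end{thm}

The cycle in (ii) is numerically trivial. Thus, under $(B)$, Voevodsky's conjecture for $1$-cycles implies that all regular surfaces are Kimura-finite.

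Given weak Lefschetz, the hard Lefschetz theorem in cohomology amounts to the equality $\ker L=\ker i^*$. The second main theorem is the same equality for cycles. It requires no finiteness assumption on $X$.

\begin{thm}\label{M2} (see Theorem \ref{HL} and Corollary \ref{HLcor}).
Assume $(B)$.
\begin{enumerate}
\item[(i)] Let $T$ be smooth projective and $\alpha\in\CH(X\times T)$. If $\alpha\cdot[Y\times T]$ is smash-nilpotent on $X\times T$, then $\alpha|_{Y\times T}$ is smash-nilpotent on $Y\times T$.
\item[(ii)] Every Weil cohomology of complex varieties which satisfies the weak Lefschetz theorem also satisfies the hard Lefschetz theorem.
\end{enumerate}
\end{thm}

We do not prove the Kimura--O'Sullivan conjecture, and we do not deduce it from $(B)$ alone. Theorem \ref{M1} is unconditional, while Theorems \ref{M3} and \ref{M2} use $(B)$ for auxiliary varieties of large dimension.

The proof has three parts.
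\begin{enumerate}
\item[(1)] We show that cohomology twisted by a Kummer character of large order is Kimura-finite (Theorem \ref{twist}). We place it in a large family $V$ of rank $M$, and lift the duality between $\wedge^NV$ and $\wedge^{M-N}V$ to Chow motives. Then we degenerate the family.
\item[(2)] We deduce a weight--monodromy theorem modulo smash-nilpotence (Theorem \ref{WM}).
\item[(3)] We twist $h(X)$ along two hyperplane sections and let them collide. The limit is built from $i_*$ and $i^*$, and (2) gives Theorem \ref{M2}. This allows us to split the primitive part of $h(X)$ off the limit.
\end{enumerate}
Part (1) uses Voisin's method of computing cycles on the total space of a linear system, together with the standard conjecture \cite{Voi13}. The use of nearby cycles to study finiteness of motives is due to Ayoub \cite{Ayo07b}. Part (2) adapts Deligne's tensor power argument \cite[1.8]{Del80}. The family in (3) is a middle convolution in the sense of Katz \cite{Kat}, and its limit is analogous to Beilinson's maximal extension \cite{Bei}.

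\subsection{Organization}
Sections 2 and 3 recall facts on Kimura-finiteness and on relative motives. Parts (1) and (2) are carried out in Sections 4 and 5. In Section 6 we prove Theorem \ref{M2}, and in Section 7 we prove Theorems \ref{M1} and \ref{M3}.

\subsection{Conventions and Terminology}
All fields have characteristic $0$, and $X$ is always connected. The functor $h$ is contravariant. In Sections 3--6 we use $\overline{\Q}$-coefficients. Smash-nilpotence and Kimura-finiteness are not affected by extending the coefficients or the base field. Tensor functors are additive and symmetric monoidal. We write $e(-)$ for the topological Euler characteristic. We often omit the Tate twists in the sources and targets of $L$, $\Lambda$ and $i_*$.

\section{Kimura-finiteness}

An object $M$ of a $\Q$-linear pseudo-abelian tensor category is \textit{even} if $\wedge^NM=0$ for some $N$, and \textit{odd} if $\mathrm{Sym}^NM=0$ for some $N$. We say that $M$ has \textit{parity} $n$ if it is even and $n$ is even, or odd and $n$ is odd. It is \textit{Kimura-finite} if it is the sum of an even and an odd object. Parity passes to direct summands, is additive in tensor products, and is preserved by tensor functors.

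\begin{prop}\label{kim} (\cite[\S\S2, 6, 7]{Kim}, \cite[\S\S7.4, 9.1]{AK}, \cite{Jan}).
\begin{enumerate}
\item[(i)] A morphism between Chow motives of different parities is smash-nilpotent.
\item[(ii)] If $M$ is a Kimura-finite Chow motive, then the numerically trivial endomorphisms form a nilpotent ideal of finite codimension in $\End(M)$. If moreover the cohomology of $M$ lies in degree $n$, then $M$ has parity $n$.
\item[(iii)] Smash-nilpotent morphisms form a tensor ideal, and a smash-nilpotent endomorphism is nilpotent.
\item[(iv)] The category of numerical motives is abelian and semisimple.
\end{enumerate}
\end{prop}

By (iii), idempotents lift from $\Mnil$ to the category $\CHM(\C)$ of Chow motives, and a motive is Kimura-finite if and only if it is so in $\Mnil$. We call a tensor category \textit{reduced} if it has no non-zero smash-nilpotent morphism. Both $\Mnil$ and the category of graded vector spaces are reduced.

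\section{Relative motives and nearby cycles}

\subsection{Weight complexes}
For a variety $S$ over a field $k$, let $\DM(S)$ be the category of Beilinson motives with $\overline\Q$-coefficients, with its six operations (\cite{Ayo07a}, \cite{CD}). We write $\DM_c$ for the constructible objects, and $\RG$, $\RG_c$ for the two direct images to $\mathrm{Spec}(k)$. We put $h(S)=\RG(S,1)$ and $h_c(S)=\RG_c(S,1)$. Then $\CHM(k)$ is a full subcategory of $\DM_c(k)$, and $\LL=1(-1)[-2]$. If $T$ is smooth of dimension $d$, Poincar\'e duality gives
\begin{equation}\label{hom}
\Hom(h_c(T),h(T))=\CH^d(T\times T).
\end{equation}
A \textit{smooth motive} on $S$ is a direct summand of $p_*1$, where $p:Z\to S$ is smooth and projective. It is dualizable.

\begin{prop}\label{wt} (\cite[\S6]{Bon}, \cite{Aok}).
There is an exact tensor functor $w:\DM_c(k)\to K^b(\CHM(k))$ which is the identity on Chow motives. If $T$ is smooth, then $w(h_c(T))$ is represented by a complex in degrees $\ge0$, and a common direct summand of $h_c(T)$ and $h(T)$ is a Chow motive.
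\end{prop}

\subsection{Kummer motives}
Assume that $k$ contains all roots of unity. For a character $\chi$ of $\mu_m$ and a unit $g$ on $S$, let $\cK_\chi(g)$ be the $\chi$-part of the direct image of $1$ under the covering $y^m=g$. It is an invertible smooth motive, multiplicative in $\chi$ and in $g$. Its \textit{monodromy} along a boundary divisor $D$ is $\chi^{\mathrm{ord}_D(g)}$.

\begin{lem}\label{clean}
\begin{enumerate}
\item[(i)] Let $j$ be the inclusion of the complement of a simple normal crossing divisor in a smooth variety, and $\cK$ a tensor product of Kummer motives on this complement. If $\cK$ has non-trivial monodromy along a component $D$, then $(j_*\cK)|_D=0$.
\item[(ii)] Let $j:U\hookrightarrow\PP^1$ be open, $\cH$ a smooth motive on $U$, and $g$ a unit on $U$ with a zero or a pole at $s$. If $\chi$ has sufficiently large prime order, then $j_*(\cH\otimes\cK_\chi(g))$ vanishes at $s$.
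\end{enumerate}
\end{lem}
\begin{proof}
(i) \'Etale locally, $\cK$ is a smooth pull-back of an external product of motives $\cK_{\chi}(x)$ on $\Gm$. By the K\"unneth formula for $j_*$ (\cite{JY}), it suffices to treat $j:\Gm\hookrightarrow\A^1$. The fiber of $j_*\cK_\chi(x)$ at $0$ is the $\chi$-part of $(j_*1)_0=1\oplus1(-1)[-1]$, on which $\mu_m$ acts trivially.

(ii) Let $\cH$ be a summand of $p_*1$, and extend $p$ to a projective morphism $\overline Z\to\PP^1$ with $\overline Z$ smooth and the fiber over $s$ supported on a simple normal crossing divisor. For $\chi$ of large prime order, $\cK_\chi(g)$ has non-trivial monodromy along every component of this fiber. Apply (i) and proper base change.
\end{proof}

\subsection{Nearby cycles}
Let $T\to\A^1=\mathrm{Spec}\,k[\epsilon]$ be a morphism. Let $\iota$ be the inclusion of the fiber $\epsilon=0$, and $j$ that of its complement. We put $\Lk=\iota^*j_*$, and denote by $\Psi$ Ayoub's nearby cycle functor.

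\begin{prop}\label{psi} (\cite[Ch.~3]{Ayo07a}, \cite[\S\S10--11]{Ayo14}, \cite[\S4]{Ayo10}).
\begin{enumerate}
\item[(i)] There is a morphism $c:\Lk\to\Psi$ of lax tensor functors. Both commute with proper direct images and smooth inverse images.
\item[(ii)] Both commute with tensoring by a dualizable object of $\DM(T)$. If $T=S\times\A^1$ and $N\in\DM_c(S)$, then $N\cong\Psi(\mathrm{pr}_S^*N)$.
\item[(iii)] For $T=\A^1$, both depend only on the generic fiber. The resulting functor $\Psi:\DM_c(k(\epsilon))\to\DM_c(k)$ is a tensor functor. For $k=\C$ it realizes to the usual nearby cycles.
\item[(iv)] $\Psi$ is graded by the characters $\alpha$ of finite order of $\varprojlim\mu_m$:
\[ \Psi=\bigoplus_\alpha\Psi^\alpha,\qquad \Psi^\alpha(N)=\iota^*j_*\bigl(N\otimes\cK_{\alpha}(\epsilon)^{-1}\otimes\mathcal{L}og\bigr). \]
Here $\mathcal{L}og$ is a filtered colimit of iterated extensions of Tate motives. The grading is compatible with tensor products, and $c$ lands in $\Psi^1$.
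\end{enumerate}
\end{prop}

The second assertion of (ii) follows from (i), because $\DM_c(S)$ is generated by twists of proper direct images of $1$ from smooth varieties.

\section{Chow motives of Kummer twists}

In this section, $k$ is a field isomorphic to $\C$, and we fix an isomorphism. Let $X$ be smooth projective of dimension $n\ge1$, with a very ample sheaf $\mathcal O(1)$. Let $f_0,f_1$ be sections of $\mathcal O(1)$ whose zero loci $Y_0,Y_1$ are smooth and transversal. We consider an open subset $j:U\hookrightarrow X$ and a smooth motive $\cG$ on $U$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $U=X$ and $\cG=1$.
\item[(b)] $X=\PP^1$ and $U\supset Y_0\cup Y_1$. The motive $\cG$ is even, its Betti realization lies in a single even degree, and $j_!\cG=j_*\cG$.
\end{enumerate}
For a non-trivial character $\theta$ we put
\[ U_0=U\setminus(Y_0\cup Y_1),\qquad V_0=\RG_c\bigl(U_0,\cG\otimes\cK_\theta(f_0/f_1)\bigr). \]
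By Lemma \ref{clean} (i), we may replace $\RG_c$ by $\RG$. So $V_0$ is a Chow motive by Proposition \ref{wt}. Since $U_0$ is affine, the cohomology of $V_0$ lies in a single degree, congruent to $n$ modulo $2$. Its dimension $r_0=\mathrm{rk}(\cG)\cdot|e(U_0)|$ does not depend on $\theta$.

The purpose of this section is to prove:

\begin{thm}\label{twist}
Assume $(B)$. If $\theta$ has sufficiently large prime order, then $V_0$ has parity $n$.
\end{thm}

\begin{proof}
If $\cG$ has rank $0$, it vanishes by Proposition \ref{kim} (ii). So we assume that the rank is positive.

\textbf{Step 1. Construct a large family.}
Put $N=r_0+1$. For $g\in\mathbf A:=H^0(X,\mathcal O(D))$, put $U_g=U\setminus\{gf_1=0\}$. For general $g$, the number $e(U_g)$ is a polynomial of degree $n$ in $D$. We fix $D$ so large that
\begin{itemize}
\item any $2N$ distinct points of $X$ impose independent conditions on $\mathbf A$, and
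\item $|e(U_g)|\ge N$ for general $g$.
\end{itemize}
Put $M=\mathrm{rk}(\cG)\cdot|e(U_g)|\ge N$. Let $\theta$ have prime order $m>\max(M,D)$, and write $\theta=\chi^D$ with $\chi$ of order $m$. Let $g$ be the generic point of $\mathbf A$, with function field $K$, and put
\[ V=\RG_c\bigl(U_g,\cG\otimes\cK_\chi(g/f_1^D)\bigr). \]
As above, $V$ is a Chow motive over $K$. Its cohomology has dimension $M$ and lies in a single degree, congruent to $n$ modulo $2$.

\textbf{Step 2. Calculate the correspondences.}
The ring
\[ R=\End_{U^N}(\cG^{\boxtimes N})\rtimes\mathfrak S_N \]
acts on $V^{\otimes N}$. We claim that $R\to\End(V^{\otimes N})$ is surjective.

Let $\cG$ be a summand of $p_*1$ for $p:Z\to U$, where we may take $Z$ of pure dimension $d$. Let $T\to p^{-1}(U_g)$ be the covering $y^m=g/f_1^D$. Since $V$ is a summand of both $h_c(T)$ and $h(T)$, formula (\ref{hom}) shows that $\End(V^{\otimes N})$ is cut out by the projector of $\cG$ from an isotypic part of $\CH^{Nd}(T^{2N})$. The corresponding character $\xi$ of $\mu_m^{2N}$ is $\chi^{\pm1}$ on each of the first $N$ factors and $\chi^{\mp1}$ on each of the last $N$.

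The variety $T^{2N}$ is the generic fiber over $\mathbf A$ of
\[ \mathcal T=\bigl\{(g,z_1,y_1,\dots,z_{2N},y_{2N})\ \big|\ y_a^m=(g/f_1^D)(x_a)\neq0\bigr\}, \]
where $x_a=p(z_a)\in U\setminus Y_1$. Hence $\CH(\mathcal T)\to\CH(T^{2N})$ is surjective. We stratify the space of the $(z_a)$ by the partition $\mathcal P$ of $\{1,\dots,2N\}$ recording which $x_a$ coincide. Let $Z_{\mathcal P}$ be a stratum, and put
\[ H_{\mathcal P}=\{y\in\Gm^{2N}\mid y_a^m=y_b^m\text{ whenever $a,b$ lie in the same block}\}. \]
By the choice of $D$, the part $\mathcal T_{\mathcal P}$ of $\mathcal T$ over $Z_{\mathcal P}$ is an affine bundle over $Z_{\mathcal P}\times H_{\mathcal P}$. The components of $H_{\mathcal P}$ are tori, so
\[ \CH(\mathcal T_{\mathcal P})=\CH(Z_{\mathcal P})\otimes\overline\Q[\pi_0(H_{\mathcal P})]. \]
For each block, the diagonal subgroup $\mu_m$ acts trivially on $\pi_0(H_{\mathcal P})$. Since $m>N$, the character $\xi$ occurs only if every block has as many elements $\le N$ as elements $>N$. In that case it occurs once in $\overline\Q[\pi_0(H_{\mathcal P})]$, and there is $\sigma\in\mathfrak S_N$ with $x_a=x_{N+\sigma(a)}$ on $Z_{\mathcal P}$ for all $a\le N$.

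Given a subvariety $\gamma\subset Z_{\mathcal P}$ of dimension $Nd$, consider the cycle on $\mathcal T$ defined by
\[ (z_a)\in\overline\gamma,\qquad y_a=y_{N+\sigma(a)}\quad(1\le a\le N). \]
It is supported over the closure of $Z_{\mathcal P}$. Its $\xi$-part restricts on $\mathcal T_{\mathcal P}$ to $[\gamma]$ tensored with a generator of the $\xi$-part of $\overline\Q[\pi_0(H_{\mathcal P})]$. By the localization sequence, the $\xi$-parts of these cycles span the $\xi$-part of $\CH^{Nd}(\mathcal T)$. Each of them acts as the composite of a permutation with a correspondence of $Z^N$ relative to $U^N$. This proves the claim.

\textbf{Step 3. Homologically trivial endomorphisms of $V^{\otimes N}$ are nilpotent.}
By Step 2, such an endomorphism comes from an element $u=\sum_\sigma\sigma\gamma_\sigma$ of $R$. The local system $G$ realizing $\cG$ is semisimple (\cite[4.2.6]{Del71}). Write $G=\bigoplus G_a\otimes W_a$ with $G_a$ simple and pairwise non-isomorphic. The cohomology of $V$ is then $\bigoplus H_a\otimes W_a$, where
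\[ \dim H_a=\mathrm{rk}(G_a)\cdot|e(U_g)|\ge N. \]
So it contains $W\otimes\overline\Q^{\,N}$, where $W=\bigoplus W_a$ is a faithful $\End(G)$-module. Let $v_1,\dots,v_N$ be a basis of $\overline\Q^{\,N}$. Applying $u$ to $W^{\otimes N}\otimes(v_1\otimes\dots\otimes v_N)$, we see that each $\gamma_\sigma$ realizes to zero in $\End(G^{\boxtimes N})=\End(G)^{\otimes N}$.

The regular representation embeds $R$ in $\End((\cG^{\boxtimes N})^{\oplus N!})$, and the matrix entries of $u$ are conjugates of the $\gamma_\sigma$. By Proposition \ref{kim} (ii), this matrix is nilpotent at every point of $U^N$. An endomorphism which is nilpotent on an open subset and on its complement is nilpotent, by the localization triangle. Noetherian induction now shows that $u$ is nilpotent.

\textbf{Step 4. The determinant.}
Put $E=V[n]$, so that the realization of $E$ is an even vector space of dimension $M$. Over an open subset of $\mathbf A$, the motive $\wedge^ME$ realizes to a local system of rank one. Up to a shift and a twist, it is a summand of the cohomology of a smooth projective family. Hence its monodromy is finite (\cite[4.2.8]{Del71}). Let $\kappa$ be the corresponding Artin motive of rank one over $K$. Let $\Omega$ be the fiber of $\wedge^ME$ at a general $k$-point, regarded as a constant motive.

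On the finite covering which trivializes $\kappa$, the identity of $\Omega$ extends to flat families of isomorphisms between the realizations of $\wedge^ME$ and $\Omega$, in both directions. By \cite[Thm.~0.5]{And96}, a flat class which is algebraic on one fiber is motivated on every fiber. By $(B)$ it is then algebraic on every fiber, and so on the geometric generic fiber. Averaging over the Galois group, we get morphisms over $K$
\begin{equation}\label{det}
\wedge^ME\rightleftarrows\Omega\otimes\kappa
\end{equation}
which are inverse to each other on cohomology.

The product and the coproduct of the exterior algebra give morphisms
\[ \wedge^NE\rightleftarrows(\wedge^{M-N}E)^\vee\otimes\wedge^ME, \]
whose composite acts on the cohomology of $\wedge^NE$ as a non-zero scalar. We insert (\ref{det}) in the middle. By Step 3, the resulting endomorphism of $\wedge^NE$ is invertible. Therefore
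\begin{equation}\label{summand}
\wedge^NE\ \text{ is a direct summand of }\ (\wedge^{M-N}E)^\vee\otimes\Omega\otimes\kappa.
\end{equation}

\textbf{Step 5. Degenerate the family.}
Let $g'$ be the generic point of a second copy of $\mathbf A$, and $k'\cong\C$ an algebraic closure of its function field. The section
\[ g=f_0^D+\epsilon^Dg' \]
is generic, so it defines an embedding $K\subset k'(\epsilon)$. We compute $\Psi(V)$ on the blow-up of $X_{k'}\times\A^1$ along $Y_0\times\{0\}$. Its special fiber is $X\cup\Pi$, where $\Pi$ is the exceptional divisor.

Near $X\setminus\Pi=X\setminus Y_0$ we have $g/f_1^D=(f_0/f_1)^D(1+\epsilon^Dg'/f_0^D)$, and the last factor is a unit equal to $1$ on the special fiber. By Proposition \ref{psi} (ii), the nearby cycles on $X\setminus Y_0$ are the extension by zero of $\cG\otimes\cK_\theta(f_0/f_1)$, placed in degree $\alpha=1$.

Near $\Pi$ the motive $\cG$ is dualizable. With $s=f_0/\epsilon$, the strict transform of $\{g=0\}$ has equation $s^D+g'=0$. Together with $\{f_1=0\}$, $X$ and $\Pi$, it forms a simple normal crossing divisor near $\Pi$. The monodromy of $\cK_\chi(g/f_1^D)\otimes\cK_\alpha(\epsilon)^{-1}$ is non-trivial along the two horizontal divisors, and is $\theta\alpha^{-1}$ along $\Pi$. By Lemma \ref{clean} (i) and Proposition \ref{psi} (iv), $\Psi^\alpha$ vanishes on $\Pi$ for $\alpha\ne\theta$. Taking direct images, we get
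\[ \Psi(E)=E_0\oplus E_1, \]
where $E_0=V_0[n]$ has degree $1$ and $E_1$ has degree $\theta$. By Proposition \ref{psi} (iii), the realization of $E_1$ is even, of dimension $r_1=M-r_0$.

The motive $\Psi(\Omega\otimes\kappa)$ lies in a single degree, because $\kappa$ is \'etale locally a Kummer motive. By (\ref{det}), it has an endomorphism of trace $1$ which factors through $\wedge^M(E_0\oplus E_1)$. The realization of the latter comes from $\wedge^{r_0}E_0\otimes\wedge^{r_1}E_1$. So the degree of $\Psi(\Omega\otimes\kappa)$ is $\theta^{r_1}$.

Now apply $\Psi$ to (\ref{summand}). Since $M-N=r_1-1$, the right-hand side lies in the degrees $\theta,\theta^2,\dots,\theta^{r_1}$. None of them is trivial, because $r_1<m$. The left-hand side contains $\wedge^NE_0$ in degree $1$. Hence $\wedge^N(V_0[n])=0$, and $V_0$ has parity $n$.
\end{proof}

\section{Weights and monodromy}

From now on, the base field is $\C$. Let $F:\CHM(\C)\to\cA$ be a tensor functor to a $\overline\Q$-linear pseudo-abelian tensor category. Composing it with $w$, we get an exact tensor functor
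\[ w_F:\DM_c(\C)\to K^b(\cA). \]
In cohomology, the weight--monodromy theorem bounds the weights of the local invariants of a pure sheaf. The following is its analogue for $F$.

\begin{thm}\label{WM}
Assume $(B)$. Let $H$ be an even or odd Chow motive over $\C(t)$ whose cohomology lies in a single degree. Take $\Lk$ and $\Psi$ at $t=0$. Then, for every $P\in\cA$ and every morphism $x:P[1]\to w_F\Lk(H)$, the composite
\[ c\circ x:P[1]\to w_F\Psi(H) \]
is smash-nilpotent.
\end{thm}

\begin{proof}
The cup product of $x$ with itself is a morphism
\[ y:(P\otimes P)[2]\to w_F\Lk(H\otimes H),\qquad c\circ y=(c\circ x)^{\otimes2}. \]
So it suffices to show that $c\circ y$ is smash-nilpotent. We extend $H\otimes H$ to an even smooth motive $\cH$ on $U_1=\Gm\setminus\Sigma$, where $\Sigma$ is finite and non-empty.

\textbf{Step 1. Choose two twists.}
Take distinct points $a_0,a_1\in U_1(\C)$, and put $U_2=U_1\setminus\{a_0,a_1\}$ and
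\[ u(t)=\prod_{s\in\Sigma}(1-t/s),\qquad v(t)=\frac{1-t/a_0}{1-t/a_1}. \]
For characters $\chi,\theta$ to be chosen, put
\[ \cH_1=\cH\otimes\cK_\chi(u)\ \text{ on }U_1,\qquad \cH_2=\cH_1\otimes\cK_\theta(v)\ \text{ on }U_2. \]
Since $u(0)=v(0)=1$, the three motives $\cH,\cH_1,\cH_2$ have the same $\Lk$ and $\Psi$ at $0$.

Let $b$ be an indeterminate and $k$ an algebraic closure of $\C(b)$. The involution $\varphi(t)=b^2/t$ of $\PP^1_k$ fixes $b$ and exchanges $0$ and $\infty$. On $U=U_{1}\cap\varphi(U_{1})$ consider
\[ \cG=\cH_1\otimes\varphi^*\cH_1=\cH\otimes\varphi^*\cH\otimes\cK_\chi(u\cdot\varphi^*u). \]
The function $u\cdot\varphi^*u$ has a zero or a pole at \textit{every} point of $\PP^1\setminus U$, including $0$. By Lemma \ref{clean} (ii), we can choose $\chi$ so that the direct image of $\cG$ vanishes on $\PP^1\setminus U$, and that of $\cH_1$ vanishes on $\Sigma\cup\{\infty\}$.

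The function $\varphi^*v$ has one zero and one pole, both in $U$. By Theorem \ref{twist} in case (b), we can then choose $\theta\ne1$ so that
\[ O:=\RG\bigl(U_1\cap\varphi(U_2),\ \cH_1\otimes\varphi^*\cH_2\bigr) \]
is an odd Chow motive over $k$.

\textbf{Step 2. Restrict global sections.}
Put $N_r=\RG(U_r,\cH_r)\in\DM_c(\C)$ for $r=1,2$. Let $\mathrm{ev}_r:N_r\to(\cH_r)_b$ be the restriction to the generic point $t=b$. Since $\varphi(b)=b$, the morphism $\mathrm{ev}_1\otimes\mathrm{ev}_2$ factors over $k$ as
\[ N_1\otimes N_2\xrightarrow{\ \mathrm{id}\,\cup\,\varphi^*\ }O\longrightarrow(\cH_1)_b\otimes(\cH_2)_b. \]
The last motive is even. By Proposition \ref{kim} (i), $\mathrm{ev}_1\otimes\mathrm{ev}_2$ is smash-nilpotent over $k$, and hence over $\C(b)$.

Let $\rho_r:N_r\to\Lk(\cH)$ be the restriction to $0$. Then $\Psi(\mathrm{ev}_r)=c\circ\rho_r$. As $\Psi$ is a tensor functor,
\begin{equation}\label{nil}
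(c\circ\rho_1)\otimes(c\circ\rho_2)\ \text{ is smash-nilpotent.}
\end{equation}

\textbf{Step 3. Lift $y$.}
The direct image of $\cH_r$ vanishes at all points of $\PP^1\setminus U_r$ other than $0$. So there is a distinguished triangle
\[ \RG_c(U_r,\cH_r)\to N_r\xrightarrow{\rho_r}\Lk(\cH)\to\RG_c(U_r,\cH_r)[1]. \]
By Proposition \ref{wt}, $w_F$ takes the last term to a summand of a complex in degrees $\ge-1$. The source of $y$ lies in degree $-2$. Hence $y$ factors through $w_F(\rho_r)$, for both $r=1$ and $r=2$. By (\ref{nil}), $(c\circ y)\otimes(c\circ y)$ is smash-nilpotent.
\end{proof}

\section{Chow motives of hyperplane sections}

In this section, we prove the second main theorem in the following form.

\begin{thm}\label{HL}
Assume $(B)$. Let $F:\CHM(\C)\to\cA$ be as in Section 5, with $\cA$ reduced. Let $i:Y\hookrightarrow X$ be a smooth hyperplane section, and $\alpha:P\to Fh(X)$ a morphism in $\cA$. Then
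\[ L\circ\alpha=0\quad\Longrightarrow\quad i^*\circ\alpha=0. \]
\end{thm}

\subsection{Two colliding hyperplane sections}
Let $n\ge1$ and $Y=\{f_0=0\}$. Let $f_1$ be a general section of $\mathcal O(1)$. Let $\sigma:W\to X$ be the blow-up along $Z=\{f_0=f_1=0\}$, and $f=f_0/f_1:W\to\PP^1$ the associated pencil. We write $i_W:Y\hookrightarrow W$ for its fiber over $0$.

\begin{prop}\label{limit}
Assume $(B)$. There is a Chow motive $V$ over $\C(\epsilon)$ of parity $n$, with cohomology in degree $n$, which has the following properties.
\begin{enumerate}
\item[(i)] $w\Psi(V)$ is the complex
\[ h(Y)\otimes\LL\xrightarrow{\ i_{W*}\ }h(W)\xrightarrow{\ i_W^*\ }h(Y),\qquad\text{in degrees }-1,0,1. \]
\item[(ii)] Let $\alpha':P\to Fh(W)$ satisfy $i_{W*}i_W^*\alpha'=0$. Then there is a morphism $x:(P\otimes F\LL)[1]\to w_F\Lk(V)$ such that the degree $-1$ component of $c\circ x$ is a non-zero multiple of $i_W^*\alpha'$.
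\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. Construct $V$.}
Let $\cK$ be the motive $\cK_\theta(t/(t-\epsilon))$ on the complement of $\{t(t-\epsilon)=0\}$ in $\PP^1\times\A^1$, extended by zero. On the generic fiber over $\A^1$ we have
\begin{equation}\label{zero}
\RG(\PP^1,\cK)\cong\RG_c(\Gm,\cK_\theta(x))=0.
\end{equation}
Put $\mathcal F=f_*1$ and $V=\RG(\PP^1_{\C(\epsilon)},\mathcal F\otimes\cK)$. By (\ref{zero}), the exceptional divisor $Z\times\PP^1$ of $W$ contributes nothing to $V$. Hence
\[ V=\RG_c\bigl(X\setminus\{f_0(f_0-\epsilon f_1)=0\},\ \cK_\theta(f_0/(f_0-\epsilon f_1))\bigr). \]
By Theorem \ref{twist} in case (a), we can choose $\theta$ so that $V$ has parity $n$.

\textbf{Step 2. Calculate the limit of $\cK$.}
Let $\iota$ be the inclusion of $\PP^1\times\{0\}$. Let $u:\PP^1\setminus\{0\}\hookrightarrow\PP^1$ and $z:\{0\}\hookrightarrow\PP^1$ be the inclusions. We have $\iota^*\cK=u_!1$. By Lemma \ref{clean} (i), $\cK$ is also the direct image of its restriction to the open set where it was defined. So base change and purity give $\iota^!\cK=u_*\LL$.

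Let $\Phi$ be the fiber of $\iota^*\cK\to\Psi(\cK)$. It is supported at $0$, and there is a morphism of distinguished triangles
\begin{equation}\label{tri}
\begin{CD}
u_*\LL @>>> u_!1 @>>> \Lk(\cK)\\
@V{\beta}VV @| @VV{c}V\\
\Phi @>{\gamma}>> u_!1 @>>> \Psi(\cK).
\end{CD}
\end{equation}
By (\ref{zero}), $\RG$ kills the right column. So $\RG(\beta)$ and $\RG(\gamma)$ are isomorphisms. Since $\RG(u_!1)=\LL$, we get $\Phi\cong z_*\LL$.

The spaces $\Hom(z_*\LL,1)$ and $\Hom(\LL,z_*\LL)$ are one-dimensional, spanned by the Gysin map and the restriction map. We may therefore choose the isomorphism $\Phi\cong z_*\LL$ so that
\[ z_*\LL\xrightarrow{\gamma}u_!1\to1 \]
is the Gysin map. Then
\[ \LL\to u_*\LL\xrightarrow{\beta}z_*\LL \]
is $\lambda$ times the restriction map. Here $\lambda\ne0$, because $\RG$ takes this composite to an isomorphism.

\textbf{Step 3. Calculate the limit of $V$.}
The natural map $\mathcal F\otimes\Psi(\cK)\to\Psi(\mathcal F\otimes\cK)$ is an isomorphism by Proposition \ref{psi} (ii). Indeed, $\mathcal F$ is dualizable near $t=0$. Near the other points of the special fiber, $\cK$ is dualizable and $\mathcal F$ is independent of $\epsilon$. Applying $\RG(\mathcal F\otimes-)$ to (\ref{tri}), we get a morphism of distinguished triangles
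\[
\begin{CD}
A @>>> h_c(W\setminus Y) @>>> A'\\
@V{\beta}VV @| @VVV\\
h(Y)\otimes\LL @>>> h_c(W\setminus Y) @>>> \Psi(V),
\end{CD}
\]
where $A'\to\Psi(V)$ factors through $c:\Lk(V)\to\Psi(V)$.

Now $w(h_c(W\setminus Y))$ is the complex $h(W)\to h(Y)$ in degrees $0,1$. A morphism to it from an object in degree $0$ is determined by its composite with the projection to $h(W)$, and this remains true after applying $F$. So the lower row gives (i).

For (ii), compose $\alpha'$ with $h(W)\otimes\LL\to A$ to get $a:P\otimes F\LL\to w_FA$. By Step 2, $\beta\circ a=\lambda\, i_W^*\alpha'$, and the image of $a$ in $Fh(W)$ is $\lambda\, i_{W*}i_W^*\alpha'=0$. Hence the image of $a$ in $w_Fh_c(W\setminus Y)$ is zero, and $a$ lifts to $w_FA'[-1]$. Shifting this lift and composing with $A'\to\Lk(V)$, we get $x$.
\end{proof}

\subsection{Proof of Theorem \ref{HL}}
We argue by induction on $n$. For $n=0$ there is nothing to prove. Assume $L\alpha=0$. Then the Lefschetz operator of $Y$ kills $i^*\alpha$. By induction, the restriction of $\alpha$ to $Z$ is zero. Hence multiplication by the class $[Z\times\PP^1]$ of the exceptional divisor kills $\alpha'=\sigma^*\alpha$. The class of a fiber of $f$ is $\sigma^*[Y]-[Z\times\PP^1]$, so
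\[ i_{W*}i_W^*\alpha'=0. \]
Let $x$ be as in Proposition \ref{limit} (ii). By Theorem \ref{WM}, $c\circ x$ is smash-nilpotent. We compose it with the projection of the complex $w_F\Psi(V)$ onto its term of degree $-1$. This shows that $i_W^*\alpha'=i^*\alpha$ is smash-nilpotent. Since $\cA$ is reduced, $i^*\alpha=0$. \qed

\begin{cor}\label{HLcor}
Theorem \ref{M2} holds.
\end{cor}
\begin{proof}
For (i), take $\cA=\Mnil$ and regard $\alpha$ as a morphism to $h(X)$ from a sum of twists of $h(T)$.

For (ii), take for $F$ the Weil cohomology $H$, after extending its coefficients. Let $r\ge1$ and $\alpha\in H^{n-r}(X)$ with $L^r\alpha=0$. Theorem \ref{HL}, applied to $L^{r-1}\alpha$, gives $L^{r-1}i^*\alpha=0$ on $Y$. By induction on $r$ we have $i^*\alpha=0$, and by weak Lefschetz $\alpha=0$. So $L^r$ is injective on $H^{n-r}(X)$, and bijective by Poincar\'e duality.
\end{proof}

\section{Lefschetz decompositions and Kimura-finiteness}

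In this section, we work in $\Mnil$ and prove Theorems \ref{M1} and \ref{M3}.

\subsection{A single variety}

\begin{prop}\label{prim}
Assume $(B)$. Let $s:Q\to h(X)$ and $p:h(X)\to Q$ be morphisms in $\Mnil$ with
\[ p\circ s=\mathrm{id},\qquad L\circ s=0,\qquad p\circ L=0. \]
Then $Q$ has parity $n$.
\end{prop}
\begin{proof}
This is clear for $n=0$, so let $n\ge1$. Theorem \ref{HL} gives $i^*s=0$. Applied to the transpose of $p$, it gives $p\,i_*=0$. Hence $i_W^*(\sigma^*s)=0$ and $(p\sigma_*)i_{W*}=0$. So $\sigma^*s$ and $p\sigma_*$ are morphisms of complexes between $Q$ and the complex of Proposition \ref{limit} (i), and their composite is the identity of $Q$. That complex is the image of $V$ under a tensor functor, so it has parity $n$. Therefore $Q$ has parity $n$.
\end{proof}

\begin{thm}\label{single}
Assume $(B)$. In a Lefschetz decomposition of $(X,L)$, the motive $P_j$ has parity $j$. In particular, $h(X)$ is Kimura-finite.
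\end{thm}
\begin{proof}
Put $r=n-j$. Let $s_j$ be the inclusion of the summand $(j,0)$, and $p_j$ the projection onto the summand $(j,r)$. Then
\[ p_jL^rs_j=\mathrm{id},\qquad L^{r+1}s_j=0,\qquad p_jL^{r+1}=0. \]
Let $a:X_j\hookrightarrow X$ be a general linear section of dimension $j$, and put $s=a^*s_j$ and $p=p_ja_*$. Since $a_*a^*=L^r$, we have $ps=\mathrm{id}$. Applying Theorem \ref{HL} $r$ times to $L^r(Ls_j)=0$, we get $a^*Ls_j=0$, that is, $Ls=0$ on $X_j$. By transposition, $pL=0$. Now apply Proposition \ref{prim} to $X_j$. (For $j=0$ the scheme $X_j$ is finite, and $P_0$ is a summand of its even motive.)
\end{proof}

\begin{cor}\label{surf}
Assume $(B)$. Let $S$ be a surface with $q(S)=0$, $i:C\hookrightarrow S$ a smooth hyperplane section, and $o\in C$. Then $h(S)$ is Kimura-finite if and only if $[\Delta_C]-[C\times o]-[o\times C]$ is smash-nilpotent.
\end{cor}
\begin{proof}
We have $L=[\Delta_C]$. Let $Q$ be the summand of $h(S)$ complementary to the three orthogonal projectors
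\[ [o\times S],\qquad \frac{1}{(C\cdot C)}[C\times C],\qquad [S\times o]. \]
Their images are $1,\LL,\LL^2$. Let $s$ and $p$ be the inclusion and the projection for $Q$. The correspondences $[C\times o]$ and $[o\times C]$ factor, on both sides, through these three summands. So if $L=[C\times o]+[o\times C]$ in $\Mnil$, then $Ls=0$ and $pL=0$. In that case $Q$ is even by Proposition \ref{prim}.

Conversely, let $h(S)$ be Kimura-finite. Then $Q$ is even, because $q(S)=0$. Consider
\[ i^*s:Q\to h(C)=1\oplus h_1(C)\oplus\LL, \]
where the decomposition is defined by $o$. The first and last components vanish by the definition of $Q$. The middle one vanishes by Proposition \ref{kim} (i). So $Ls=0$, and composing $L$ with the three projectors gives
\[ L=[o\times C]+\frac{1}{(C\cdot C)}[C]\times[C]^2. \]
The $0$-cycle $[C]^2-(C\cdot C)[o]$ is algebraically trivial, hence smash-nilpotent.
\end{proof}

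\subsection{All varieties}

\begin{thm}\label{equiv}
Conditions (i), (ii), (iii) of Theorem \ref{M1} are equivalent.
\end{thm}
\begin{proof}
(ii) $\Rightarrow$ (i). Let $\Lambda$ map the summand $(j,a)$ identically to the summand $(j,a-1)$ for $a>0$, and to zero for $a=0$.

(i) $\Rightarrow$ (iii). First, we prove $(B)$ by induction on $n$. The relation $L\Lambda L=L$ holds on cohomology. By the hard Lefschetz theorem, $\Lambda L=\mathrm{id}$ in degrees $<n$ and $L\Lambda=\mathrm{id}$ in degrees $>n$. So $\Lambda$ inverts $L$ on $H^{n-1}(X)$. For $r\ge2$, the map $L^r$ on $H^{n-r}(X)$ is the composite of the three isomorphisms $i^*$, $L_Y^{r-1}$ and $i_*$. The first and the last have the algebraic inverses $\Lambda i_*$ and $i^*\Lambda$. The second has an algebraic inverse by induction.

Next, we prove that $h(X)$ is Kimura-finite, again by induction on $n$. The idempotents $e_1=\Lambda L$ and $e_2=L\Lambda$ of $h(X)$ factor through twists of $h(Y)$, which is Kimura-finite. So $\mathrm{Im}(e_1)$ is Kimura-finite, and it remains to treat $K=\mathrm{Im}(1-e_1)$. Put
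\[ \mu=(1-e_1)\,e_2\,(1-e_1)\in\End(K). \]
It factors through a Kimura-finite motive. By Proposition \ref{kim} (ii), it therefore satisfies a non-zero polynomial equation over $\Q$. Hence $K=Q\oplus K'$, with both summands stable under $\mu$, where $1-\mu$ is invertible on $Q$ and nilpotent on $K'$. Since $\mu$ is invertible on $K'$, the motive $K'$ is a summand of a twist of $h(Y)$.

Let $s:Q\to h(X)$ be the inclusion, and put
\[ p=(1-\mu)^{-1}\circ\mathrm{pr}_Q\circ(1-e_1)(1-e_2). \]
Then $ps=\mathrm{id}$. We have $Ls=0$ because $L(1-e_1)=0$, and $pL=0$ because $(1-e_2)L=0$. By Proposition \ref{prim}, $Q$ is Kimura-finite.

(iii) $\Rightarrow$ (ii). Over $\C$, $(B)$ implies that homological and numerical equivalence agree (\cite{Kle}). So homological motives form a semisimple abelian category. By Proposition \ref{kim} (ii), the functor from $\Mnil$ to this category is full and conservative, and idempotents lift along it.

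We argue by induction on $n$, the case of a finite set of points being clear. Take a Lefschetz decomposition of $Y$, with terms $P_j(Y)$ for $j\le n-1$. By hard Lefschetz, $P_j(Y)$ realizes to the primitive part of $H^j(Y)$. Put $P_j=P_j(Y)$ for $j<n-1$. Write $P_{n-1}(Y)=P_{n-1}\oplus V_Y$, where $P_{n-1}$ realizes to $i^*H^{n-1}(X)_{\mathrm{prim}}$ and $V_Y$ to the vanishing cohomology. Thus
\[ h(Y)=N\oplus V_Y,\qquad N=\bigoplus_{j\le n-1}\ \bigoplus_{a\le n-1-j}P_j\otimes\LL^a, \]
and both summands are stable under $L$. The component $\rho:h(X)\to N$ of $i^*$ commutes with $L$ and is surjective on cohomology. So it has a section. Let $s_j$ be the restriction of this section to $P_j$. Since $L^{n-j}$ kills both $P_j$ and $V_Y$, we have
\[ i^*L^{n-j}s_j=L^{n-j}i^*s_j=0,\qquad\text{and hence}\qquad L^{n-j+1}s_j=0. \]
The morphisms $L^{n-j}s_j$ therefore land in $\ker\rho$. The cohomology of $\ker\rho$ is $\bigoplus_{j\le n}L^{n-j}H^j(X)_{\mathrm{prim}}$. So these morphisms, for $j\le n-1$, define a split injection into $\ker\rho$, whose complement $P_n$ has cohomology in degree $n$ only.

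The restriction of $i^*$ to $P_n$ lands in $V_Y$. These two motives have different parities, so it vanishes in $\Mnil$. Hence $L$ vanishes on $P_n$. Finally, the morphisms $L^as_j$ with $a\le n-j$, together with the inclusion of $P_n$, give a morphism
\[ \bigoplus_{j=0}^n\ \bigoplus_{a=0}^{n-j}P_j\otimes\LL^a\longrightarrow h(X). \]
It is bijective on cohomology, so it is an isomorphism. It is a Lefschetz decomposition of $(X,L)$.
\end{proof}

\end{document}
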